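# A short proof of the Li–Tang theorem on insurance and financial risks with strongly regular variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a discrete-time risk model in which the net loss in each period is distributed as $X$ and the discount factor as $Y$. Li and Tang showed that, if all convex combinations of the distributions of $X$ and $Y$ are of strongly regular variation, then the ruin probability and the tail probability of the aggregate loss are asymptotically linear combinations of the tails of $X$ and $Y$. We give a short, self-contained proof of their theorem in full generality. It rests on one inequality: a step of the underlying recursion multiplies the error of such an approximation by at most $\mathrm EY^\alpha$, where $\alpha$ is the tail index. This inequality settles finite horizons by induction and the infinite horizon by contraction, and it also supplies the a priori bound that the contraction requires.

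*Keywords:* asymptotics; contraction; convolution equivalence; ruin probabilities; stochastic recursion; strongly regular variation

## 1. Introduction

An insurer that invests its reserves can be ruined by large claims or by poor returns. A standard discrete-time description of these two risks, studied by Nyrhinen [9] and Tang and Tsitsiashvili [10], is the following. The net losses $X,X_1,X_2,\ldots$ are independent and identically distributed (i.i.d.) with distribution $F$ on $\mathbb R$. The discount factors $Y,Y_1,Y_2,\ldots$ are i.i.d. with distribution $G$ on $(0,\infty)$ and are independent of the losses. Put $S_0=M_0=0$ and
$$
S_n=\sum_{i=1}^nX_i\prod_{j=1}^iY_j,\qquad M_n=\max_{0\le k\le n}S_k,\qquad n\in\mathbb N .
$$
Then $\Pr(M_n>x)$ is the probability of ruin by time $n$ with initial capital $x$. Write $M_\infty=\sup_nM_n$. By Lemma 1.7 of Vervaat [11], $S_n$ converges almost surely to a finite limit $S_\infty$ if $-\infty\le \mathrm E\ln Y<0$ and $\mathrm E\ln(|X|\vee1)<\infty$. Factoring out $Y_1$ gives
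$$
S_n\overset{\mathrm d}{=}(X+S_{n-1})Y,\qquad M_n\overset{\mathrm d}{=}(X+M_{n-1})_+Y, \tag{1.1}
$$
with $X$, $Y$ and the third variable independent on each right-hand side. When the limits exist and are finite, (1.1) also holds with $n=n-1=\infty$.

Li and Tang [8] found the tail asymptotics of $S_n$ and $M_n$, for finite and infinite $n$, without assuming that either risk dominates the other. Their proof uses seven lemmas. These include expansions for $n$-fold sums and products, a refinement of Kesten's bound, and an estimate for the remainder of the infinite series. A further construction is needed for the lower bound on the tail of $S_\infty$.

In this paper, we derive their theorem from a single estimate for one step of (1.1). We need no closure properties of distribution classes, no $n$-fold convolutions, and neither Potter's nor Kesten's bounds. The series is never truncated, and upper and lower bounds are obtained together.

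Section 2 states the theorem and discusses earlier methods, Section 3 contains three lemmas, and Section 4 completes the proof.

## 2. Preliminaries and results

Limits are taken as $x\to\infty$ unless another variable is indicated, and $a(x)\sim b(x)$ means $a(x)/b(x)\to1$. We write $\overline U=1-U$ for the tail of a distribution $U$, $x_+=x\vee0$, $x_-=(-x)\vee 0$, and $\mathrm E[\eta;E]=\mathrm E[\eta\mathbf 1_E]$. We set $0^0=0$, so that $\mathrm E\eta_+^0=\Pr(\eta>0)$.

### 2.1. Assumptions

Let $\alpha\ge0$. A distribution $V$ on $[0,\infty)$ with unbounded support belongs to the convolution-equivalent class $\mathcal S(\alpha)$ if
$$
\frac{\overline V(x-y)}{\overline V(x)}\to \mathrm e^{\alpha y}\quad(y\in\mathbb R),\qquad
\frac{\overline{V*V}(x)}{\overline V(x)}\to2\int \mathrm e^{\alpha y}\,V(\mathrm dy)<\infty .
$$
Sometimes the second limit is only required to exist and be finite. As recalled in [8], this defines the same class; see Cline [3] and Foss and Korshunov [5]. In multiplicative form, Definition 2.1 of [8] reads as follows.

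**Definition 2.1.** Let $U$ be a distribution on $\mathbb R$ with $\overline U(x)>0$ for all $x$, and let $\xi\ge1$ be a random variable with $\Pr(\xi>x)=\overline U(x)/\overline U(0)$ for $x\ge1$. We say that $U$ is of strongly regular variation, and write $U\in\mathcal R^*_{-\alpha}$, if the distribution of $\ln\xi$ belongs to $\mathcal S(\alpha)$. Explicitly, $\overline U(x/y)\sim y^\alpha\overline U(x)$ for every $y>0$, $\mathrm E\xi^\alpha<\infty$, and
$$
\Pr(\xi\xi'>x)\sim2\,\mathrm E\xi^\alpha\,\Pr(\xi>x), \tag{2.1}
$$
where $\xi'$ is an independent copy of $\xi$.

**Assumption 2.1.** For some $\alpha\ge0$, we have $pF+(1-p)G\in\mathcal R^*_{-\alpha}$ for all $0<p<1$.

### 2.2. The main result

Write $\mu_\alpha=\mathrm EY^\alpha$. For $n\in\mathbb N$, put
$$
A_n=\sum_{i=1}^n\mu_\alpha^i,\qquad
B_n=\sum_{i=1}^n\mu_\alpha^{i-2}\,\mathrm EM_{n-i+1}^\alpha,\qquad
C_n=\sum_{i=1}^n\mu_\alpha^{i-2}\,\mathrm ES_{n-i+1,+}^\alpha .
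$$
When $\mu_\alpha<1$, put
$$
A_\infty=\frac{\mu_\alpha}{1-\mu_\alpha},\qquad
B_\infty=\frac{\mathrm EM_\infty^\alpha}{\mu_\alpha(1-\mu_\alpha)},\qquad
C_\infty=\frac{\mathrm ES_{\infty,+}^\alpha}{\mu_\alpha(1-\mu_\alpha)} .
$$
The finiteness of these constants will come out of the proof. The relations to be established are
$$
\Pr(M_n>x)\sim A_n\overline F(x)+B_n\overline G(x) \tag{2.2}
$$
and
$$
\Pr(S_n>x)\sim A_n\overline F(x)+C_n\overline G(x). \tag{2.3}
$$

**Theorem 2.1** (Li and Tang [8]). *In the model of Section 1, let Assumption 2.1 hold.*

(a) *For each $n\in\mathbb N$, both (2.2) and (2.3) are valid.*

(b) *If $\mu_\alpha<1$, then (2.2) is valid for $n=\infty$.*

(c) *If $\mu_\alpha<1$ and $\mathrm E\ln(X_-\vee1)<\infty$, then (2.3) is valid for $n=\infty$.*

If $\Pr(X>0)=0$, both sides of (2.2) and (2.3) vanish for $x>0$. We therefore assume $\Pr(X>0)>0$ from now on.

Several other works treat the equation $R\overset{\mathrm d}{=}AR+B$ with $\mathrm EA^\alpha<1$. Grey [6] dealt with a dominating additive term by a stochastic comparison. Kevei [7] dealt with a dominating multiplier by renewal theory. Closest to the present paper are Damek and Dyszewski [4], who allow the two terms to be dependent and to have comparable tails. They first obtain an $\mathrm O$-bound by Grey's comparison and then pass to exact asymptotics. We take this two-stage plan from them, and Lemma 3.3 below adapts their version of Grey's argument.

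The results of [4] do not cover Theorem 2.1. In the present model, they require $G\in\mathcal R^*_{-\alpha}$, $\Pr(|X|Y>x)=\mathrm O(\overline G(x))$, and a finite limit for $\overline F(x)/\overline G(x)$. Assumption 2.1 imposes none of these. Our contribution is to measure the error against $\overline F+\overline G$, so that no ratio of tails has to converge, and to obtain all parts of the theorem from the resulting inequality, Lemma 3.2.

## 3. Lemmas

Assumption 2.1 is in force throughout. Let $\xi$ be the variable of Definition 2.1 for $U=(F+G)/2$, taken independent of everything else, and let $H$ be its distribution. Thus
$$
\overline H(x)=\frac{\overline F(x)+\overline G(x)}{\overline F(0)+1},\qquad x\ge1 .
$$
For a real function $f$, define
$$
\|f\|=\|f(x)\|=\limsup_{x\to\infty}\frac{|f(x)|}{\overline H(x)}\in[0,\infty].
$$
This satisfies the triangle inequality and is finite on the space $\mathcal T=\{a\overline F+b\overline G:a,b\in\mathbb R\}$.

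We record two elementary facts. First, suppose $\|\Pr(\eta>x)\|<\infty$. Since $\overline H$ is positive and non-increasing, there is a constant $K$ with
$$
\Pr(\eta>x)\le K\overline H(x)\ \text{ for all }x,\qquad\text{and hence}\qquad \mathrm E\eta_+^\alpha\le K\,\mathrm E\xi^\alpha<\infty. \tag{3.1}
$$
In particular, $\mathrm EX_+^\alpha$ and $\mu_\alpha$ are finite.

Second, fix $y>0$ and $z\in\mathbb R$. The functions $\overline F+\overline G$ and $\overline F+2\overline G$ are monotone and regularly varying, so each satisfies $u(x/y-z)=y^\alpha u(x)+\mathrm o(\overline H(x))$. They span $\mathcal T$, so every $u\in\mathcal T$ satisfies this relation. Also $\overline H(x/y-z)\sim y^\alpha\overline H(x)$. Consequently, for every function $f$ and every $u\in\mathcal T$,
$$
\|f(x/y-z)-y^\alpha u(x)\|=\|(f-u)(x/y-z)\|=y^\alpha\|f-u\|. \tag{3.2}
$$

The first lemma says that a large product rarely has two large factors. This is a classical property of convolution equivalence; compare Cline [2] and Lemma 3.1 of [8]. Its proof is the only place where (2.1) is used.

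**Lemma 3.1.** *Let $\eta$ be independent of $Y$, with $\|\Pr(\eta>x)\|<\infty$. Then $\|\Pr(\eta Y>x)\|<\infty$ and*
$$
\lim_{c\to\infty}\|\Pr(\eta Y>x,\ \eta>c,\ Y>c)\|=0 .
$$

**Proof.** Choose $K$ so that (3.1) holds for both $\eta$ and $Y$. Let $c\ge0$ and $x>c^2$. Conditioning on one factor at a time, we replace $\eta$ by $\xi$ and then $Y$ by $\xi'$:
$$
\begin{aligned}
\Pr(\eta Y>x,\ \eta>c,\ Y>c)&\le K^2\Pr(\xi\xi'>x,\ \xi>c,\ \xi'>c)\\
&=K^2\bigl(\Pr(\xi\xi'>x)-2\,\mathrm E[\overline H(x/\xi);\,\xi\le c]\bigr).
\end{aligned}
$$
By (2.1) and bounded convergence, the last expression divided by $\overline H(x)$ tends to $2K^2\mathrm E[\xi^\alpha;\xi>c]$. Taking $c=0$ gives the first assertion, and letting $c\to\infty$ gives the second. ∎

The next lemma is the main estimate. Its proof uses the familiar device of splitting according to which variables exceed a fixed level, applied to the whole map $(X+W)Y$ at once.

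**Lemma 3.2.** *Let $W$ be a real-valued random variable independent of $(X,Y)$, with $\|\Pr(W>x)\|<\infty$. Then $m=\mathrm E(X+W)_+^\alpha$ is finite and, for every $u\in\mathcal T$,*
$$
\bigl\|\Pr((X+W)Y>x)-\mu_\alpha u(x)-\mu_\alpha\overline F(x)-m\overline G(x)\bigr\|\le\mu_\alpha\|\Pr(W>x)-u(x)\| .
$$

**Proof.** By (3.1), $m\le2^\alpha(\mathrm EX_+^\alpha+\mathrm EW_+^\alpha)<\infty$. Write $f(x)=\Pr(W>x)$, and fix $c>0$. For $x>2c^2$, the event $\{(X+W)Y>x\}$ forces at least one of $W,X,Y$ to exceed $c$. According to whether only $W$, only $X$, only $Y$, or at least two of them do so,
$$
\Pr((X+W)Y>x)=I_1(x)+I_2(x)+I_3(x)+I_4(x),
$$
where
$$
\begin{aligned}
I_1(x)&=\mathrm E[f(x/Y-X);\ X\le c,\ Y\le c],\\
I_2(x)&=\mathrm E[\overline F(x/Y-W);\ W\le c,\ Y\le c],\\
I_3(x)&=\mathrm E[\overline G(x/(X+W));\ X+W>0,\ X\le c,\ W\le c].
\end{aligned}
$$
The three integrands are at most $f(x/c-c)$, $\overline F(x/c-c)$ and $\overline G(x/(2c))$, and each of these bounds is $\mathrm O(\overline H(x))$. Hence Fatou's lemma for bounded functions and (3.2) give
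$$
\begin{aligned}
\bigl\|I_1-\mathrm E[Y^\alpha;\,X\le c,\,Y\le c]\,u\bigr\|&\le\mu_\alpha\|f-u\|,\\
\bigl\|I_2-\mathrm E[Y^\alpha;\,W\le c,\,Y\le c]\,\overline F\bigr\|&=0,\\
\bigl\|I_3-\mathrm E[(X+W)_+^\alpha;\,X\le c,\,W\le c]\,\overline G\bigr\|&=0 .
\end{aligned}
$$
As $c\to\infty$, the three coefficients tend to $\mu_\alpha$, $\mu_\alpha$ and $m$. It remains to show that $\|I_4\|\to0$.

On the event defining $I_4$, we have $\eta Y>x/2$ for one of the two choices $(\eta,\eta')=(X,W)$ or $(W,X)$. Moreover, either $\eta'>c$, or both $\eta$ and $Y$ exceed $c$. Summing over the two choices,
$$
I_4(x)\le\sum_{(\eta,\eta')}\bigl(\Pr(\eta Y>x/2)\Pr(\eta'>c)+\Pr(\eta Y>x/2,\ \eta>c,\ Y>c)\bigr).
$$
By (3.2) with $u=0$, replacing $x$ by $x/2$ multiplies $\|\cdot\|$ by $2^\alpha$. So Lemma 3.1 yields $\|I_4\|\to0$ as $c\to\infty$. ∎

The last lemma is the a priori bound for the infinite horizon. The comparison is due to Grey [6], and the use of a truncated reference variable follows Damek and Dyszewski [4].

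**Lemma 3.3.** *If $\mu_\alpha<1$, then $\|\Pr(M_\infty>x)\|<\infty$. In particular, $M_\infty<\infty$ almost surely.*

**Proof.** For $t\ge1$, let $Z$ be independent of $(X,Y)$ and distributed as $\xi$ given $\xi>t$. For $x\geq t$, its tail $\overline H(x)/\overline H(t)$ coincides with an element of $\mathcal T$. Lemma 3.2 therefore gives
$$
\limsup_{x\to\infty}\frac{\Pr((X+Z)Y>x)}{\Pr(Z>x)}
\le\mu_\alpha+\mu_\alpha\overline H(t)\|\overline F\|+\mathrm E[(X+\xi)_+^\alpha;\,\xi>t]\,\|\overline G\| .
$$
The right-hand side tends to $\mu_\alpha<1$ as $t\to\infty$. So we can fix $t$, and then $x_0>0$, such that
$$
\Pr((X+Z)Y>x)\le\Pr(Z>x),\qquad x\ge x_0 .
$$

Put $L=1/\Pr(Z>x_0)$. We claim that $\Pr(M_n>x)\le L\Pr(Z>x)$ for all real $x$ and all $n\ge0$. For $x<x_0$, the right-hand side is at least $1$. For $x\ge x_0$, the claim is trivial when $n=0$. If it holds for $n-1$, then (1.1) and conditioning on $(X,Y)$ give
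$$
\Pr(M_n>x)=\Pr(M_{n-1}>x/Y-X)\le L\Pr(Z>x/Y-X)\le L\Pr(Z>x).
$$
This proves the claim. Letting $n\to\infty$ completes the proof. ∎

## 4. Proofs

### 4.1. Proof of Theorem 2.1(a)

Let $(W_n,D_n)$ stand for either $(M_n,B_n)$ or $(S_n,C_n)$, and set $A_0=D_0=0$. In both cases, (1.1) gives $W_{n,+}\overset{\mathrm d}{=}(X+W_{n-1})_+Y$. Hence $\mathrm EW_{n,+}^\alpha=\mu_\alpha\mathrm E(X+W_{n-1})_+^\alpha$, and the definitions of the coefficients become
$$
A_n=\mu_\alpha A_{n-1}+\mu_\alpha,\qquad D_n=\mu_\alpha D_{n-1}+\mathrm E(X+W_{n-1})_+^\alpha . \tag{4.1}
$$
Define the error
$$
\Delta_n=\|\Pr(W_n>x)-A_n\overline F(x)-D_n\overline G(x)\| .
$$
Suppose that $D_{n-1}$ and $\Delta_{n-1}$ are finite. Lemma 3.2, applied with $W=W_{n-1}$ and $u=A_{n-1}\overline F+D_{n-1}\overline G$, shows that $D_n$ is finite and
$$
\Delta_n\le\mu_\alpha\Delta_{n-1}. \tag{4.2}
$$
Since $\Delta_0=0$, we obtain $\Delta_n=0$ for all $n\in\mathbb N$.

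Finally, $A_n>0$ and $D_n\ge\mu_\alpha^{n-1}\mathrm EX_+^\alpha>0$. Thus $A_n\overline F(x)+D_n\overline G(x)$ is at least a positive multiple of $\overline H(x)$ for $x\geq1$, and $\Delta_n=0$ gives (2.2) and (2.3). ∎

### 4.2. Proof of Theorem 2.1(b)

Take $(W_\infty,D_\infty)=(M_\infty,B_\infty)$. By Lemma 3.3 and (3.1), both $D_\infty$ and $\Delta_\infty$ are finite. Relation (1.1) holds with $n=n-1=\infty$, and so does (4.1) by the definitions of $A_\infty$ and $B_\infty$. Therefore (4.2) reads
$$
\Delta_\infty\le\mu_\alpha\Delta_\infty .
$$
As $\mu_\alpha<1$, this forces $\Delta_\infty=0$. Since $M_\infty\ge M_1$, we have $B_\infty>0$, and (2.2) follows for $n=\infty$. ∎

### 4.3. Proof of Theorem 2.1(c)

The condition $\mu_\alpha<1$ implies $\alpha>0$. Hence $\mathrm E\ln Y<0$ by Jensen's inequality, and $\mathrm E\ln(X_+\vee1)<\infty$ by (3.1). Together with the assumption on $X_-$, this shows that $S_\infty$ exists and is finite. Since $S_\infty\le M_\infty$, the argument of Section 4.2 applies to $(W_\infty,D_\infty)=(S_\infty,C_\infty)$ and gives $\Delta_\infty=0$.

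It remains to check that $C_\infty>0$. Otherwise, the essential supremum $s$ of $S_\infty$ lies in $(-\infty,0]$. Choose $\delta>0$ with $\Pr(X>\delta)>0$. Since $\mu_\alpha<1$, the event $\{X>\delta,\ S_\infty>s-\delta,\ Y\le1\}$ has positive probability. On this event,
$$
(X+S_\infty)Y>sY\ge s .
$$
By (1.1), it follows that $\Pr(S_\infty>s)>0$, a contradiction. Thus (2.3) holds for $n=\infty$. ∎
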